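\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Tight Streaming Bounds for Frequency Moments\\ under Polynomial Time Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the time-decay streaming model, each update is discounted by a non-increasing function of its age. Decayed sums have been well understood since the work of Cohen and Strauss [PODS 2003] and Kopelowitz and Porat [ICTCS 2005]. For decayed frequency moments, the space complexity remained open even under polynomial decay.

We resolve the polynomial case for every $p\in(0,2]\setminus\{1\}$: a $(1\pm\eps)$-approximation to $F_p$ with failure probability $\delta$ takes $\Theta\left(\frac1{\eps^2}\log\frac1\delta\log n\right)$ bits. For $F_2$, this improves the $O(\eps^{-3}\log^2 n)$ bound given by histograms of sketches to the size of the ordinary AMS sketch. The algorithm extends to every log-convex decay function on streams without idle steps.

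We also give a single sketch that estimates $F_2$ under an arbitrary decay function chosen at query time. It uses $\eps^{-2}\log^2 n$ bits up to a factor $O(\log^2(\eps^{-1}\log n))$. Hence, up to this factor, no decay function is harder than a sliding window.
\end{abstract}

\section{Introduction}
In many data streams, such as network traffic and sensor readings, old events matter less than recent ones. The time-decay model of Cohen and Strauss~\cite{CS03} makes this precise. At step $t$ an update $(i_t,v_t)$ arrives, where $i_t\in[n]$ and $v_t$ is a nonnegative integer. A step with $v_t=0$ is \emph{idle}. A \emph{decay function} is a non-increasing function $w\ge0$, and the decayed frequency vector at time $T$ is
\[
x_i=\sum_{t\le T:\,i_t=i}v_t\,w(T-t+1).
\]
The goal is a $(1\pm\eps)$-approximation to $F_p=\sum_i x_i^p$, at a time $T$ that the algorithm does not know in advance. The main examples are sliding windows, exponential decay, and polynomial decay $w(s)=s^{-\alpha}$. The model has been studied for sums, quantiles, heavy hitters, clustering and moments~\cite{CS03,KP05,CKT08,CTX09,BLUZ19,NPW26}.

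Two cases of $F_2$ estimation are well understood. Without decay, the AMS sketch~\cite{AMS99} uses $O(\eps^{-2}\log n)$ bits, which Braverman and Zamir~\cite{BZ25} proved optimal for $\eps\ge n^{-1/2+\Omega(1)}$. For sliding windows, a line of work~\cite{DGIM02,BO07,WZ21} led to the result of Feng, Swartworth and Woodruff~\cite{FSW25}. They showed that $\eps^{-2}\log^2 n$ bits are necessary and, up to factors polynomial in $\log\frac1\eps$ and $\log\log n$, sufficient.

For other decay functions, tight bounds were known mainly for sums. At constant accuracy, Cohen and Strauss handled every decay function with $O(\log^2 n)$ bits by a reduction to sliding windows. For polynomial decay they proved an $\Omega(\log n)$ lower bound, which Kopelowitz and Porat~\cite{KP05} matched. Decayed norms have been approached by combining histograms with linear sketches~\cite{CS03}, most recently by Nagawanshi et al.~\cite{NPW26}. For $F_2$ under polynomial decay this approach gives $O(\eps^{-3}\log^2 n)$ bits, the best bound we are aware of. It leaves open whether polynomial decay behaves like no decay, like a sliding window, or worse than both.

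Our main result answers this question. Throughout, the stream length, the values $v_t$ and $1/\eps$ are at most polynomial in $n$.

\begin{theorem}\label{thm:main}
Fix $\alpha>0$ and $p\in(0,2]\setminus\{1\}$. Let $\eps$ be below a sufficiently small constant, let $\delta\le1/3$, and suppose $\eps^{-2}\log\frac1\delta\le n^{1-\Omega(1)}$. The space needed to compute a $(1\pm\eps)$-approximation to $F_p$ under the decay $w(s)=s^{-\alpha}$, with probability at least $1-\delta$, is
\[
\Theta\left(\frac1{\eps^2}\log\frac1\delta\,\log n\right)\text{ bits}.
\]
\end{theorem}

Thus, at constant failure probability, polynomial decay costs nothing extra for $F_2$. It does cost extra for $p<1$, where $\widetilde O(\eps^{-2}+\log n)$ bits suffice without decay~\cite{JW19}. Theorem~\ref{thm:main} follows from the next two results, both of which are more general.

\begin{theorem}[Lower bound]\label{thm:lower}
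Fix $\alpha>0$ and $p>0$ with $p\ne1$. There is a constant $c>0$ such that the following holds for $\eps\le c$, $\delta\le1/3$ and $\kappa:=\eps^{-2}\log\frac1\delta\le cn$. Estimating $F_p$ within $1\pm\eps$ under the decay $s^{-\alpha}$, with failure probability $\delta$, requires $\Omega(\kappa\log(n/\kappa))$ bits on streams of length at most $n$ with $v_t\in\{0,1\}$. If $\alpha<1$ and $\kappa\le n^c$, the bound holds even when $v_t=1$ for all $t$.
\end{theorem}

Let $m$ bound the stream length, and let $\lambda\ge0$ be non-increasing. We call a positive decay function \emph{$\lambda$-smooth} if $\ln\frac{w(s)}{w(s+1)}\le\lambda(s)$ for all $s<m$.

\begin{theorem}[Smooth decay]\label{thm:smooth}
Fix $p\in(0,2]$ and let $D=\sum_{s<m}\lambda(s)$. There is a streaming algorithm using
\[
O\left(\frac1{\eps^2}\log\frac1\delta\,(D+\log n)\right)\text{ bits}
\]
that, given any $\lambda$-smooth decay function at query time, returns a $(1\pm\eps)$-approximation to $F_p$ with probability at least $1-\delta$.
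\end{theorem}

Polynomial decay has $\lambda(s)=\alpha/s$ and $D=O(\log n)$. On streams without idle steps, the same space bound holds for every log-convex decay function (Corollary~\ref{cor:logconvex}). This class includes stretched exponentials and all mixtures of exponentials. Our last result makes no assumption on the decay.

\begin{theorem}[Arbitrary decay]\label{thm:universal}
There is a streaming algorithm using
\[
O\left(\frac1{\eps^2}\log\frac1\delta\,\log^2 n\,\log^2\frac{\log n}{\eps}\right)\text{ bits}
\]
that, given any decay function at query time, returns a $(1\pm\eps)$-approximation to $F_2$ with probability at least $1-\delta$.
\end{theorem}

For constant $\delta$ and $\eps\ge n^{-1/2+\Omega(1)}$, sliding windows alone require $\Omega(\eps^{-2}\log^2 n)$ bits~\cite{FSW25}. In this range Theorem~\ref{thm:universal} is therefore optimal up to its last factor. It is the $F_2$ counterpart of the Cohen--Strauss theorem that sliding windows are the hardest decay for sums.

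\section{Background and Technical Overview}
A decayed vector is a nonnegative combination of the frequency vectors of suffixes of the stream. For sums, it is enough to estimate every suffix. For $F_2$, the norms of the suffixes do not suffice in this way, because their inner products also contribute.

\paragraph{The histogram approach.}
Under polynomial decay, the weight-based merging histogram of~\cite{CS03} divides the past into $O(\eps^{-1}\log n)$ blocks of nearly constant weight. An AMS sketch for each block then costs $O(\eps^{-3}\log^2 n)$ bits in total. We must save one factor of $\log n$ and one factor of $1/\eps$.

\paragraph{The multi-scale lower bound.}
We use the layout of the lower bound for sums in~\cite{CS03}. Bursts are placed at geometrically spaced ages, and any one of them can be made dominant by waiting for the right length of time. Each of our bursts encodes a low-error Gap-Hamming instance, of the kind used by Jayram and Woodruff~\cite{JW13}. The instances are independent and can all be queried from one memory state, so their information costs add.

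\paragraph{Few bits per checkpoint.}
View one AMS counter as a path $S(0),S(1),\ldots$. We keep its current value exactly, together with rounded values at selected past times. Randomized rounding of sketches appears in~\cite{JW19,FSW25}. Here each checkpoint is rounded to a grid whose spacing is proportional to how far the path has moved since that time. Only its offset from the current value is stored. The grids are nested, so repeated rounding does not accumulate error, and a constant number of bits per checkpoint gives constant accuracy.

\paragraph{Combining resolutions.}
A counter with error $2^{-j}$ needs about $2^j\log n$ checkpoints. We use many coarse counters and correct their bias with a few fine ones. This is the multilevel Monte Carlo method~\cite{Hei01,Gil08}, and it is related to the difference estimators of~\cite{WZ21}. For $p<2$ we combine it with stable sketches~\cite{Ind06}, using the cosine estimator and limited independence as in~\cite{KNW10}.

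\paragraph{Arbitrary decay.}
If $w$ may drop sharply anywhere, we need information about the entire path. We write the path as a sum of step functions with geometrically increasing amplitudes. For each amplitude, we retain the $k$-th most recent step with probability about $1/k$, as in sliding-window sampling~\cite{BDM02}. A bound on the number of jumps of the path controls the variance for every decay function. The sketch never has to estimate a norm while the stream is running.

\section{Preliminaries}
\subsection{The Time-Decay Model}
Streams have length at most $m$ and values $v_t\le M$, where $m,M,1/\eps\le n^{O(1)}$. The stream and the query are independent of the algorithm's randomness. Space is the number of bits retained between updates, including hash seeds and the clock. We do not charge for evaluating fixed functions such as $w$ and $\lambda$, and we make no claims about running time.

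Logarithms are base $2$. The letters $C,C'$ denote constants that may change between occurrences. They may depend on $p$, $\alpha$ and the polynomial bounds above. We write $\|X\|_{L^q}=(\E|X|^q)^{1/q}$.

At query time $T$, let $y_u=\sum_{u<t\le T}v_t\mathbf e_{i_t}$ be the undecayed vector of the suffix after time $u$. Set $\nu_0=w(T)$ and $\nu_u=w(T-u)-w(T-u+1)$ for $0<u<T$. Then
\begin{equation}\label{eq:suffix}
x=\sum_{u=0}^{T-1}\nu_uy_u,\qquad \nu_u\ge0,\qquad \sum_u\nu_u=w(1).
\end{equation}
We repeatedly use the fact that vectors $z_j$ with nonnegative entries satisfy
\begin{equation}\label{eq:super}
\sum_j\|z_j\|_2^2\le\Big\|\sum_jz_j\Big\|_2^2 .
\end{equation}

\subsection{Probabilistic Tools}
If $\sigma\in\{\pm1\}^n$ is uniform and $2d$-wise independent, then Khintchine's inequality gives
\begin{equation}\label{eq:khin}
\E\langle\sigma,z\rangle^{2d}\le(2d-1)!!\,\|z\|_2^{2d}.
\end{equation}
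An $r$-wise independent family of $n$ strings of $O(\log n)$ bits has a seed of $O(r\log n)$ bits. Taking the median of $O(\log\frac1\delta)$ independent runs reduces the failure probability from $1/3$ to $\delta$. We therefore prove the upper bounds with failure probability $1/3$ and error $O(\eps)$, for $\eps$ below a small constant.

\subsection{The Path of a Counter}
For $\sigma\in\{\pm1\}^n$, let $S(t)=\sum_{s\le t}v_s\sigma_{i_s}$, so that $\langle\sigma,y_u\rangle=S(T)-S(u)$. For $a\le b$, define
\[
g(a,b)=\Big\|\sum_{a<t\le b}v_t\mathbf e_{i_t}\Big\|_2^2,\qquad
\omega(a,b)=\max_{a\le s,t\le b}|S(t)-S(s)|.
\]
Let $N_\tau(a,b)$ be the largest number of disjoint intervals $(s,t]\subseteq(a,b]$ with $|S(t)-S(s)|\ge\tau$.

The first bound below is an instance of M\'oricz's maximal inequality~\cite{Mor76}; see~\cite{BCI17} for its streaming form. The second is a jump inequality in the spirit of L\'epingle~\cite{Lep76}. We prove both.

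\begin{lemma}\label{lem:path}
Let $\sigma$ be uniform and $8$-wise independent, and let $\rho=g(a,b)/\tau^2$. Then
\[
\|\omega(a,b)\|_{L^8}\le16\sqrt{g(a,b)},\qquad \|N_\tau(a,b)\|_{L^2}\le C\min(\rho,\rho^2).
\]
\end{lemma}
\begin{proof}
Write $g=g(a,b)$. If $g=0$, the path is constant. Otherwise let $c\in(a,b]$ be the first time with $g(a,c)>g/2$. Then $g(a,c-1)\le g/2$, and $g(c,b)\le g/2$ by~\eqref{eq:super}.

Let $\mu(a,b)=\max_{a\le t\le b}|S(t)-S(a)|$. We show $\|\mu(a,b)\|_{L^8}\le8\sqrt g$ by induction on $b-a$. We have
\[
\mu(a,b)\le|S(c)-S(a)|+\max\{\mu(a,c-1),\mu(c,b)\}.
\]
By~\eqref{eq:khin} and induction, the right side has $L^8$ norm at most $105^{1/8}\sqrt g+2^{1/8}\cdot8\sqrt{g/2}<8\sqrt g$. The first claim follows from $\omega\le2\mu$.

Among disjoint intervals, at most one contains $c$. Therefore
\[
N_\tau(a,b)\le N_\tau(a,c-1)+N_\tau(c,b)+\mathbf 1[\omega(a,b)\ge\tau].
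\]
By the first claim and Markov's inequality, the indicator has $L^2$ norm at most $\min(1,16^4\rho^2)$. At depth $d$ of this recursion there are at most $2^d$ intervals, each with $g$-value at most $2^{-d}g$. Hence
\[
\|N_\tau(a,b)\|_{L^2}\le\sum_{d\ge0}2^d\min(1,16^4\,4^{-d}\rho^2)\le C\min(\rho,\rho^2).\qedhere
\]
\end{proof}

\section{Lower Bounds for Polynomial Decay}
We prove Theorem~\ref{thm:lower}. The proof allows the algorithm free access to a read-only random string. A constant number of repetitions lets us assume $\delta\le2^{-8}$. Set $q=\lfloor\frac18\log\frac1\delta\rfloor\ge1$.

\subsection{A Weighted Gap-Hamming Problem}
By the Gilbert--Varshamov bound, there is a code $\mathcal X\subseteq\{\pm1\}^k$ of size $2^{\Omega(k)}$ whose pairwise Hamming distances are at least $k/4$.

\begin{lemma}\label{lem:gap}
Let $B\ge1$ and $4q\le k<q/(32B^2\eps^2)$. Fix $\gamma\in\mathbb R^k$ with $|\gamma_a|\ge1$ for all $a$. Let $X$ be uniform in $\mathcal X$, and let $\mathcal M$ be a message jointly distributed with $X$. Suppose that for every $Y\in\{\pm1\}^k$, Bob can use $\mathcal M$, $Y$ and private coins to estimate $\sum_a\gamma_aX_aY_a$ within $B\eps k$, with probability at least $1-\delta$. Then $I(X;\mathcal M)\ge\frac78\log|\mathcal X|-1$.
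\end{lemma}
\begin{proof}
Let $Y$ be uniform and fix distinct codewords $z,z'$. Partition the coordinates where they differ into $q$ groups, each of size at least $k/(8q)$. The sum $G$ of $\gamma_a(z_a-z'_a)Y_a$ over one group is symmetric, with $\E G^2\ge k/(2q)$ and $\E G^4\le3(\E G^2)^2$. By the Paley--Zygmund inequality, $\Pr[G\ge\sqrt{k/(8q)}]\ge3/32$. The groups are independent, so with probability at least $16^{-q}\ge\sqrt\delta$,
\begin{equation}\label{eq:sep}
\sum_a\gamma_a(z_a-z'_a)Y_a\ge\sqrt{qk/8}>2B\eps k .
\end{equation}

For a fixed message, let $\mathrm{err}(z)$ be the probability, over $Y$ and Bob's coins, that his answer is more than $B\eps k$ from $\sum_a\gamma_az_aY_a$. By~\eqref{eq:sep}, at most one codeword has $\mathrm{err}(z)<\sqrt\delta/2$. Since $\E\,\mathrm{err}(X)\le\delta$, the true codeword has this property with probability at least $1-2\sqrt\delta\ge7/8$. So $X$ can be decoded from $\mathcal M$ with probability $7/8$, and Fano's inequality gives the claim.
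\end{proof}

\subsection{The Multi-Scale Reduction}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $B=B(p,\alpha)$ be the constant obtained in Step~2, and set $k=\lfloor q/(64B^2\eps^2)\rfloor$. For small $\eps$, this satisfies the conditions of Lemma~\ref{lem:gap}, exceeds any required constant, and is $\Theta(\kappa)$. Set $m_0=n$, $L=\lfloor\log(m_0/4k)\rfloor$ and $\beta=\min(\alpha,1)/2$.

\paragraph{Step 1: The stream.}
The items are triples $(\ell,a,b)\in[L]\times[k]\times\{\pm1\}$, of which there are at most $m_0$. A \emph{block of scale $\ell$} for a string $z\in\{\pm1\}^k$ has $k$ slots of $2^\ell$ steps each. Its length is $T_\ell=k2^\ell$. In slot $a$, each of the first $r_\ell=\lceil2^{\beta\ell}\rceil$ steps inserts one copy of $(\ell,a,z_a)$. The other steps are idle.

Alice draws independent uniform codewords $X^1,\ldots,X^L$. She writes the block of scale $j$ for $X^j$, in the order $j=L,L-1,\ldots,1$. Let $\mathcal M$ be the resulting memory state together with the random string. Given $\ell$ and $Y$, Bob appends the block of scale $\ell$ for $Y$, waits for $T_\ell$ idle steps, and queries. The total length is at most $4T_L\le m_0$.

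\paragraph{Step 2: Isolating one scale.}
At query time, Bob's updates have ages in $[T_\ell,2T_\ell]$. The updates in Alice's block $j$ have ages between $\max(T_j,T_\ell)$ and $4\max(T_j,T_\ell)$. Let $\xi_{j,a}$ be the total decayed weight of slot $a$ in Alice's block $j$, and let $\zeta_a$ be that of Bob's slot $a$. These numbers do not depend on the encoded strings. With $W=r_\ell T_\ell^{-\alpha}$, we have
\[
\xi_{\ell,a},\ \zeta_a=\Theta(W),\qquad
\xi_{j,a}=\Theta\big(r_j\max(T_j,T_\ell)^{-\alpha}\big)=O\big(W2^{-\beta|j-\ell|}\big).
\]
The last bound uses $\alpha-\beta\ge\beta$ when $j>\ell$.

Two slots contain the same item only if they are Alice's slot $(\ell,a)$ and Bob's slot $a$, and $X^\ell_a=Y_a$. Hence
\[
F_p=\sum_{j,a}\xi_{j,a}^p+\sum_a\zeta_a^p+\sum_a\gamma_a\frac{1+X^\ell_aY_a}{2},
\qquad \gamma_a=(\xi_{\ell,a}+\zeta_a)^p-\xi_{\ell,a}^p-\zeta_a^p .
\]
For $p\ne1$, the function $(s+t)^p-s^p-t^p$ is continuous, homogeneous and nonzero on $s,t>0$. Thus $|\gamma_a|=\Theta(W^p)$, while $F_p=O(kW^p)$. Bob subtracts the terms he knows and rescales so that $\min_a|\gamma_a|=1$. He obtains $\sum_a\gamma_aX^\ell_aY_a$ within $B\eps k$, where $B$ depends only on $p$ and $\alpha$.

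\paragraph{Step 3: Summing over scales.}
Lemma~\ref{lem:gap} gives $I(X^\ell;\mathcal M)=\Omega(k)$ for each $\ell$. The codewords are independent of each other and of the random string. So the space is at least
\[
I(X^1,\ldots,X^L;\mathcal M)\ge\sum_{\ell=1}^L I(X^\ell;\mathcal M)=\Omega(kL)=\Omega(\kappa\log(n/\kappa)).
\]

\paragraph{Step 4: Removing idle steps.}
Suppose $\alpha<1$. Use the same construction with $m_0=\lfloor n^\theta\rfloor$ for a small constant $\theta$, and replace each step by $\Gamma=\lfloor n/(2m_0)\rfloor$ steps. The age of every non-idle update is multiplied by $\Theta(\Gamma)$. Note that $W\ge m_0^{-\alpha}$.

If $p>1$, an insertion becomes $\Gamma$ copies of the same item, and an idle step becomes $\Gamma$ fresh items. Then $|\gamma_a|=\Theta(\Gamma^{p(1-\alpha)}W^p)$. The fresh items add to $F_p$ a known amount that is at most $n^{\max(0,1-\alpha p)}(1+\ln n)$. Here $p(1-\alpha)>\max(0,1-\alpha p)$.

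If $p<1$, an insertion of $i$ becomes one copy each of $(i,1),\ldots,(i,\Gamma)$, and an idle step becomes $\Gamma$ copies of one dummy item. Now $\gamma_a$ is a sum of $\Gamma$ negative terms, and $|\gamma_a|=\Theta(\Gamma^{1-\alpha p}W^p)$. The dummy item adds a known amount $O(n^{p(1-\alpha)})$. Here $1-\alpha p>p(1-\alpha)$.

In both cases, for small enough $\theta$, the added amount is $O(\min_a|\gamma_a|)$. The rest of $F_p$ is still $O(k\min_a|\gamma_a|)$, and the universe size and length are at most $n$. Steps~2 and~3 therefore apply, with $L=\Omega(\log n)$ when $\kappa\le n^{\theta/2}$.
\end{proof}

\section{Improved Algorithms}
\subsection{Counters for Smooth Decay}
Fix an integer $j\ge0$. We construct a \emph{level-$j$ counter}, which estimates $Z=\langle\sigma,x\rangle$ with error of order $2^{-j}$. Its checkpoints are a dyadic version of the histogram in~\cite{CS03}.

\begin{definition}[Checkpoints]
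A dyadic interval $(a,b]\subseteq(0,T]$ is \emph{flat} at time $T$ if $\sum_{a<u<b}\lambda(T-u)\le2^{-j}$. The maximal flat intervals partition $(0,T]$. Their left endpoints form the set $\mathcal C_T$ of \emph{checkpoints}.
\end{definition}

\begin{lemma}\label{lem:check}
We have $\mathcal C_{T+1}\subseteq\mathcal C_T\cup\{T\}$ and $|\mathcal C_T|=O(2^jD+\log n)$.
\end{lemma}
\begin{proof}
Since $\lambda$ is non-increasing, a flat interval stays flat as $T$ grows. This gives the inclusion.

The dyadic intervals in $(0,T]$ form a binary forest with at most $1+\log m$ roots. Leaves are flat, and so are the children of flat intervals. Thus $|\mathcal C_T|$ equals the number of roots plus the number of non-flat intervals.

Let $n_i$ count the non-flat intervals with exactly $i$ non-flat children. Those counted by $n_0$ are disjoint, so $n_0\le2^jD$. Also $n_2\le n_0$. Among intervals of one length, the defining sum is non-decreasing from left to right. Hence at most one sibling pair of each length has exactly one non-flat member, and $n_1\le\log m$.
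\end{proof}

\begin{lemma}[Nested rounding]\label{lem:round}
Using $O(\log n+(j+1)|\mathcal C_T|)$ bits, one can maintain $S(T)$ and values $V_c$ for $c\in\mathcal C_T$ with the following property. Conditioned on the path $S$, the errors $V_c-S(c)$ are independent, have mean zero, and satisfy
\[
|V_c-S(c)|\le2^{1-j}\omega(c,T).
\]
\end{lemma}
\begin{proof}
Let $h_c$ be the least integer $h\ge0$ such that the numbers $\lfloor S(t)/2^h\rfloor$, for $c\le t\le T$, differ from each other by at most one. Then $h_c=O(\log n)$, and $h_c$ is non-decreasing in $T$ and non-increasing in $c$. Moreover $\omega(c,T)<2^{h_c+1}$, and $\omega(c,T)>2^{h_c-1}$ if $h_c\ge1$. Set $\Delta_c=2^{\max(h_c-j,0)}$.

\paragraph{Rounding.}
Initially $V_c=S(c)$ and $\Delta_c=1$. We keep $V_c$ a multiple of $\Delta_c$. Each time $\Delta_c$ doubles, if $V_c$ is not a multiple of the new value, we add or subtract the old value according to a fresh fair coin. The doubling times depend only on $S$, so the errors are conditionally independent with mean zero. The total movement is at most $1+2+\cdots+\Delta_c/2=\Delta_c-1$. This is zero if $\Delta_c=1$. Otherwise $\Delta_c=2^{h_c-j}<2^{1-j}\omega(c,T)$.

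\paragraph{Storage.}
We store $T$ and $S(T)$ exactly. The set $\mathcal C_T$ is determined by $T$. The monotone sequence $(h_c)$ takes $O(\log n+|\mathcal C_T|)$ bits when its differences are written in unary.

For each $c$, we store the minimum and maximum of $\lfloor S(t)/2^{h_c}\rfloor$ over $c\le t\le T$, as offsets from $\lfloor S(T)/2^{h_c}\rfloor$. This takes $O(1)$ bits. We also store the integer $V_c/\Delta_c-\lfloor S(T)/\Delta_c\rfloor$. Its absolute value is at most $2+\omega(c,T)/\Delta_c\le2+2^{j+1}$, so it takes $O(j+1)$ bits.

\paragraph{Updating.}
When an update arrives, create the record for $c=T$ and discard the records outside $\mathcal C_{T+1}$. Decode each remaining record using $S(T)$, and update its minimum and maximum using $S(T+1)$. While these differ by more than one, increment $h_c$, replace each by the floor of its half, and round $V_c$ if needed. This is exact because $\lfloor\lfloor z\rfloor/2\rfloor=\lfloor z/2\rfloor$. Finally, encode the record relative to $S(T+1)$.
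\end{proof}

Given a $\lambda$-smooth $w$ at query time, let $\tilde\nu_0=w(T)$. For each other checkpoint $c$, with predecessor $c^-$, let $\tilde\nu_c=w(T-c)-w(T-c^-)\ge0$. The counter returns
\[
Z_j=\sum_{c\in\mathcal C_T}\tilde\nu_c\,(S(T)-V_c).
\]

\begin{lemma}\label{lem:counter}
A level-$j$ counter uses $O((j+1)2^j(D+\log n))$ bits, apart from the seed for $\sigma$.
\begin{enumerate}
\item If $\sigma$ is uniform and $8$-wise independent, then $\|Z_j-Z\|_{L^4}\le C2^{-j}\|x\|_2$.
\item If $\sigma$ is the all-ones vector, then $|Z_j-Z|\le3\cdot2^{-j}Z$ always.
\end{enumerate}
\end{lemma}
\begin{proof}
The space bound follows from Lemmas~\ref{lem:check} and~\ref{lem:round}. The vector $\tilde x=\sum_c\tilde\nu_cy_c$ gives each update the weight of the oldest update in its maximal flat interval. By smoothness, $(1-2^{-j})x\le\tilde x\le x$ coordinatewise. Write
\[
Z_j-Z=\langle\sigma,\tilde x-x\rangle+H,\qquad H=\sum_c\tilde\nu_c(S(c)-V_c).
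\]

For the first claim,~\eqref{eq:khin} bounds the $L^4$ norm of the inner product by $C2^{-j}\|x\|_2$. Conditioned on $\sigma$, the terms of $H$ are independent, have mean zero, and are bounded by $b_c=2^{1-j}\tilde\nu_c\omega(c,T)$. So $\E[H^4\mid\sigma]\le3(\sum_cb_c^2)^2$. Minkowski's inequality, Lemma~\ref{lem:path} and~\eqref{eq:super} give
\[
\|H\|_{L^4}^2\le\sqrt3\sum_c\|b_c\|_{L^4}^2\le C4^{-j}\sum_c\tilde\nu_c^2\|y_c\|_2^2\le C4^{-j}\|x\|_2^2 .
\]

For the second claim, $\omega(c,T)=\|y_c\|_1$. Thus $|H|\le2^{1-j}Z$, and the inner product has absolute value at most $2^{-j}Z$.
\end{proof}

\subsection{The Multilevel Estimator}
\begin{lemma}\label{lem:multi}
Fix $\beta>1$. Suppose that a function $\phi$ satisfies
\[
\|\phi(Z)\|_{L^2}\le C,\qquad \|\phi(Z_j)-\phi(Z)\|_{L^2}\le C2^{-\beta j/2}\quad\text{for all }j\ge0.
\]
Then $\E\phi(Z)$ can be estimated with mean squared error $\eps^2$, using $O(\eps^{-2})$ pairwise independent seeds and counters of total size $O(\eps^{-2}(D+\log n))$. The function $\phi$ is needed only at query time.
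\end{lemma}
\begin{proof}
For a large constant $C'$, let
\[
J=\left\lceil\frac2\beta\log\frac{C'}{\eps}\right\rceil,\qquad k_j=\left\lceil C'\eps^{-2}2^{-(1+\beta)j/2}\right\rceil .
\]
Let $U_0=\phi(Z_0)$ and $U_j=\phi(Z_j)-\phi(Z_{j-1})$, where the two counters in $U_j$ share a seed. Average $k_j$ copies of $U_j$, and sum these averages over $0\le j\le J$. All copies use pairwise independent seeds and independent rounding coins.

The expectation is $\E\phi(Z_J)$, which is within $C\eps/C'$ of $\E\phi(Z)$. The variance is at most
\[
\sum_{j\le J}\frac{C2^{-\beta j}}{k_j}\le\frac{C\eps^2}{C'}\sum_{j\ge0}2^{-(\beta-1)j/2}.
\]
For large $C'$, the mean squared error is at most $\eps^2$. Finally, since $\beta>1$ and $2^J=O(\eps^{-2/\beta})$,
\[
\sum_{j\le J}k_j(j+1)2^j\le C'\eps^{-2}\sum_{j\ge0}(j+1)2^{-(\beta-1)j/2}+O((J+1)2^J)=O(\eps^{-2}).
\]
This bounds the number of seeds and, by Lemma~\ref{lem:counter}, the space.
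\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth} for $p\in\{1,2\}$]
If $x=0$, all counters return zero, so assume $x\ne0$. For $p=1$, use one counter of level $\lceil\log(3/\eps)\rceil$ with the all-ones vector.

For $p=2$, use $8$-wise independent signs and $\phi(z)=z^2/\|x\|_2^2$, so that $\E\phi(Z)=1$. By Lemma~\ref{lem:counter} and~\eqref{eq:khin},
\[
\|Z_j^2-Z^2\|_{L^2}\le\|Z_j-Z\|_{L^4}\|Z_j+Z\|_{L^4}\le C2^{-j}\|x\|_2^2 .
\]
Lemma~\ref{lem:multi} applies with $\beta=2$. Its estimator is linear in $\phi$, so we can run it with $z^2$ and need not know $\|x\|_2$. The seeds take $O(\eps^{-2}\log n)$ bits. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{The Remaining Moments}
Let $p\in(0,2)\setminus\{1\}$. We use the following standard stable laws~\cite{Zol86}.
\begin{itemize}
\item For $p<1$, there is a positive random variable $\zeta$ with $\E e^{-s\zeta}=e^{-s^p}$ for $s\ge0$. Set $\psi(z)=e^{-|z|}$ and $q=1$.
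\item For $p>1$, there is a symmetric random variable $\zeta$ with $\E\cos(s\zeta)=e^{-|s|^p}$. Set $\psi(z)=\cos z$ and $q=2$.
\end{itemize}
In both cases $\Pr[|\zeta|>t]\le Ct^{-p}$. Since $q>p$, integrating this bound gives
\begin{equation}\label{eq:tail}
\E\min\{1,(s|\zeta|)^q\}\le Cs^p\qquad(s\ge0).
\end{equation}

\paragraph{Discrete coefficients.}
Let $Q$ be the quantile function of $|\zeta|$. Let $K$ be a power of two that is a sufficiently large polynomial in $n$, and let $r=\lceil C'/\eps\rceil$. Draw $r$-wise independent uniform $\xi_i\in\{0,\ldots,K-1\}$, and set $a_i=\lfloor KQ(\xi_i/K)\rfloor/K$.

For the analysis, let $a_i^*=Q((\xi_i+\theta_i)/K)$, with independent uniform $\theta_i\in[0,1)$. The $a_i^*$ are $r$-wise independent copies of $|\zeta|$, and $a_i\le a_i^*$. For any integer $1\le h<K$, we can separate the $h$ largest values of $\xi_i$ and telescope over the others. This gives
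\begin{equation}\label{eq:disc}
\E\min(1,a_i^*-a_i)\le\frac{1+h+Q(1-h/K)}{K}\le\frac\eps n ,
\end{equation}
where the last step takes $h=\lceil K^{1-p/4}\rceil$ and uses $Q(1-u)=O(u^{-1/p})$.

For $p<1$, let $\sigma$ be the all-ones vector. For $p>1$, let $\sigma$ be $r$-wise independent uniform signs, independent of the coefficients. We run the counters on the polynomially bounded integer values $Ka_{i_t}v_t$ and divide their outputs by $K$. They now estimate $Z=\sum_i\sigma_ia_ix_i$. Conditioned on $a$, Lemma~\ref{lem:counter} applies to the vector $(a_ix_i)_i$.

\begin{lemma}\label{lem:stable}
Let $x\ne0$ and $A\ge\|x\|_p/2$. Then
\[
\E\psi(Z/A)=e^{-(\|x\|_p/A)^p}\pm O(\eps).
\]
Moreover, $\phi(z)=\psi(z/A)$ satisfies the hypothesis of Lemma~\ref{lem:multi}, with $\beta=2$ if $p<1$ and $\beta=p$ if $p>1$.
\end{lemma}
\begin{proof}
Rescale so that $A=1$. Then $F:=\|x\|_p^p\le4$ and $x_i\le2$. The function $\psi$ is $1$-Lipschitz and bounded by $1$. By~\eqref{eq:disc}, replacing $Z$ by $Z^*=\sum_i\sigma_ia_i^*x_i$ changes the expectation by $O(\eps)$.

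\paragraph{Step 1: Passing to a product.}
We claim that $\E\psi(Z^*)=\E\prod_i\psi(a_i^*x_i)\pm O(\eps)$. For $p<1$ there is no error. For $p>1$,~\eqref{eq:tail} and Markov's inequality show that, except with probability $\eps$,
\[
\sum_i\min\{1,(a_i^*x_i)^2\}\le W:=C/\eps .
\]
Condition on such an $a^*$. At most $W$ coordinates have $a_i^*x_i>1$. Let $Z'$ be their contribution to $Z^*$. The remainder $Z''=Z^*-Z'$ has variance at most $W$.

In $e^{\mathrm iZ'}e^{\mathrm iZ''}$, replace the second factor by its Taylor polynomial of degree $2d-1$, where $d=\lceil eW\rceil$. By~\eqref{eq:khin}, the expected error is at most $(W/2)^d/d!\le2^{-d}\le\eps$. For large $C'$ we have $r\ge W+2d$. So the resulting expression has the same expectation as under fully independent signs. Under those signs, $\E e^{\mathrm iZ^*}=\prod_i\cos(a_i^*x_i)$, which proves the claim.

\paragraph{Step 2: Evaluating the product.}
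Put $u_i=1-\psi(a_i^*x_i)\in[0,2]$, so that $\E u_i=1-e^{-x_i^p}\le x_i^p$. Expanding one factor at a time gives
\[
\prod_i(1-u_i)=\sum_{|I|<r}(-1)^{|I|}\prod_{i\in I}u_i+(-1)^r\sum_{|I|=r}\prod_{i\in I}u_i\prod_{i>\max I}(1-u_i).
\]
The first sum has the same expectation as under full independence. Since $|1-u_i|\le1$, the second has expected absolute value at most $F^r/r!$ under either distribution. Under full independence, the left side has expectation $e^{-F}$. Hence $\E\prod_i(1-u_i)=e^{-F}\pm2\cdot4^r/r!$, and the first assertion follows.

\paragraph{Step 3: Errors of the counters.}
For $p<1$ and $j\ge3$, Lemma~\ref{lem:counter} gives
\[
|\psi(Z_j)-\psi(Z)|\le3\cdot2^{-j}Ze^{-5Z/8}\le C2^{-j}.
\]
For $j<3$ the bound is trivial. For $p>1$, the same lemma gives
\[
\E\big[(\psi(Z_j)-\psi(Z))^2\mid a\big]\le\min\Big\{4,\ C4^{-j}\sum_ia_i^2x_i^2\Big\}\le C\sum_i\min\{1,(2^{-j}a_ix_i)^2\}.
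\]
By~\eqref{eq:tail} and $a_i\le a_i^*$, the right side has expectation $O(2^{-jp})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth} for $p\notin\{1,2\}$]
We first find a suitable scale $A$. Keep a large constant number of independent counters at a large constant level $j_0$. Let $f(A)$ be the average of $1-\psi(Z_{j_0}/A)$ over these counters. Choose the largest power of two $A$, with any integer exponent, such that $f(A)\ge1/4$. If there is none, output zero. This is correct when $x=0$, so assume $x\ne0$.

For the power of two $A_0\in(\|x\|_p/2,\|x\|_p]$, Lemma~\ref{lem:stable} gives $\E f(A_0)\ge1/2$. By Chebyshev's inequality, $f(A_0)\ge1/4$ with probability at least $0.95$.

Next, $0\le1-\psi(z)\le2\min(1,|z|^q)$, and Lemma~\ref{lem:counter} gives $\E[|Z_{j_0}|^q\mid a]\le C\sum_i(a_ix_i)^q$. By~\eqref{eq:tail}, $\E f(A)\le C(\|x\|_p/A)^p$ for every $A$. Markov's inequality and a geometric union bound show that, with probability at least $0.95$, no power of two above a sufficiently large constant times $\|x\|_p$ is chosen. Thus $\|x\|_p/2\le A\le C\|x\|_p$ with probability at least $0.9$.

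Now apply Lemma~\ref{lem:multi} to $\psi(z/A)$, using a separate independent set of counters. With probability at least $0.9$, the result is $\mu=e^{-F_p/A^p}\pm O(\eps)$. Since $F_p/A^p=\Theta(1)$, the output $-A^p\ln\mu$ equals $(1\pm O(\eps))F_p$.

Each seed has $O(\eps^{-1}\log n)$ bits. A random affine map over a binary field of that bit length generates all the pairwise independent seeds, at twice the cost of one.
\end{proof}

\begin{corollary}\label{cor:logconvex}
Fix $p\in(0,2]$, and let $w$ be a positive decay function for which $w(s)/w(s+1)$ is non-increasing. On streams without idle steps, $F_p$ can be estimated within $1\pm\eps$, with failure probability $\delta$, using $O(\eps^{-2}\log\frac1\delta\log n)$ bits.
\end{corollary}
\begin{proof}
Let $w'=w+n^{-C}w(1)$. Sums of log-convex sequences are log-convex, so $\lambda(s)=\ln\frac{w'(s)}{w'(s+1)}$ is non-increasing. Its sum telescopes to $D\le\ln(1+n^C)$.

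Replacing $w$ by $w'$ adds to $x$ a vector of $\ell_p$ quasi-norm at most $n^{-C+1/p}mMw(1)$. Since the last step is not idle, $\|x\|_p\ge w(1)$. For large $C$, the replacement therefore changes $F_p$ by a factor of at most $1+\eps$. Apply Theorem~\ref{thm:smooth} to $w'$.
\end{proof}

\subsection{Arbitrary Decay}
We now prove Theorem~\ref{thm:universal}. Let $\sigma$ be uniform and $8$-wise independent. For a large constant $C'$, set
\[
R=\lceil(C'\eps^{-1}\log n)^3\rceil,\qquad K=\lceil\log R\rceil\ge3 .
\]
Let $L$ be the least integer with $2^L>mM$.

\paragraph{Decomposing the path.}
For each $0\le\ell\le L$, maintain a tracker $P_\ell$ with $P_\ell(0)=0$. If $|S(t)-P_\ell(t-1)|\ge2^\ell$, the tracker \emph{resets} to $P_\ell(t)=S(t)$. Otherwise it is unchanged. Then $|P_\ell-S|<2^\ell$ at all times. Also $P_0=S$ and $P_L=0$. With $d_\ell=P_\ell-P_{\ell+1}$, we obtain
\[
S(u)=\sum_{\ell<L}d_\ell(u),\qquad |d_\ell(u)|<3\cdot2^\ell .
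\]

Partition the times $\{0,\ldots,T\}$ into \emph{pieces of scale $\ell$}, starting a new piece whenever $P_\ell$ or $P_{\ell+1}$ resets. On each piece $I$, the function $d_\ell$ takes a constant value $d_I$. The \emph{rank} $k_I$ is the position of $I$ among the pieces of its scale, where the most recent piece has rank $1$.

Between consecutive resets of either tracker, the path changes by at least $2^\ell$. Hence, for every $u$ in a piece $I$ of scale $\ell$,
\begin{equation}\label{eq:rank}
k_I\le3+2N_{2^\ell}(u,T).
\end{equation}

\paragraph{Sampling the pieces.}
Store each piece when it begins, recording its scale, endpoints, value and rank. When its rank rises to $k>K$, keep it with probability $(k-1)/k$, using a fresh coin. Discard it once its rank exceeds $R$. Conditioned on $\sigma$, the pieces of rank at most $R$ are present independently, with probabilities $\pi_I=\min(1,K/k_I)$.

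Given $w$, let $\nu(I)=\sum_{u\in I,\,u<T}\nu_u$. By~\eqref{eq:suffix},
\[
Z:=\langle\sigma,x\rangle=w(1)S(T)-\sum_I\nu(I)d_I,
\]
where the sum is over all pieces of all scales. Our estimate is
\[
\hat Z=w(1)S(T)-\sum_{I\text{ stored}}\frac{\nu(I)d_I}{\pi_I}.
\]

\begin{lemma}\label{lem:sample}
Let $B=\E[\hat Z\mid\sigma]-Z$ and $V=\mathrm{Var}(\hat Z\mid\sigma)$. For every decay function,
\[
\|V\|_{L^2}\le C\|x\|_2^2,\qquad \|B\|_{L^4}\le\eps\|x\|_2 .
\]
\end{lemma}
\begin{proof}
Define $G(u)=\sum_{\ell<L}4^\ell\min\{N_{2^\ell}(u,T),R\}$. If $y_u=0$, then $G(u)=0$. Otherwise, put $\rho_\ell=\|y_u\|_2^2/4^\ell$. Lemma~\ref{lem:path} gives
\begin{equation}\label{eq:G}
\|G(u)\|_{L^2}\le C\|y_u\|_2^2\sum_\ell\min\{R/\rho_\ell,\,1,\,\rho_\ell\}\le CK\|y_u\|_2^2 .
\end{equation}
Indeed, $O(\log R)$ scales have $1\le\rho_\ell\le R$, and the other terms form two geometric series.

\paragraph{Step 1: The variance.}
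By conditional independence,
\[
V=\sum_{I:\,k_I\le R}\nu(I)^2d_I^2\,\frac{(k_I-K)_+}{K}.
\]
Let $I$ have scale $\ell$ and rank at most $R$. By~\eqref{eq:rank} and $K\ge3$, every $u\in I$ satisfies $(k_I-K)_+\le2\min\{N_{2^\ell}(u,T),R\}$. Expand $\nu(I)^2$ as a sum over pairs $u,u'\in I$, and apply this bound at the later time of each pair. A pair lies in at most one piece of each scale, so
\[
V\le\frac{18}{K}\sum_{u,u'}\nu_u\nu_{u'}\,G(\max(u,u')).
\]
The suffix vectors are nonnegative and nested, so $\|y_{\max(u,u')}\|_2^2\le\langle y_u,y_{u'}\rangle$. By Minkowski's inequality and~\eqref{eq:G},
\[
\|V\|_{L^2}\le C\sum_{u,u'}\nu_u\nu_{u'}\langle y_u,y_{u'}\rangle=C\|x\|_2^2 .
\]

\paragraph{Step 2: The bias.}
We have $B=\sum_{I:\,k_I>R}\nu(I)d_I$. Suppose $u$ lies in a piece of scale $\ell$ and rank above $R$. Then~\eqref{eq:rank} gives $N_{2^\ell}(u,T)\ge R/4$, and hence $2^\ell\le2\sqrt{G(u)/R}$. Summing the geometric series over these scales yields $|B|\le12\sum_u\nu_u\sqrt{G(u)/R}$. By~\eqref{eq:G},
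\[
\|B\|_{L^4}\le C\sqrt{K/R}\,\sum_u\nu_u\|y_u\|_2 .
\]

Group the nonzero vectors $y_u$ by the value of $\lfloor\log\|y_u\|_2\rfloor$. There are $O(\log n)$ groups. Let $z_h$ be the sum of $\nu_uy_u$ over group $h$. Every vector in a group dominates the group's shortest suffix coordinatewise. Therefore the sum of $\nu_u\|y_u\|_2$ over group $h$ is at most $2\|z_h\|_2$. By Cauchy--Schwarz and~\eqref{eq:super},
\[
\sum_u\nu_u\|y_u\|_2\le2\sum_h\|z_h\|_2\le C\sqrt{\log n}\,\|x\|_2 .
\]
Our choice of $R$ ensures that $C\sqrt{K\log n/R}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Sample the pieces twice, with the same $\sigma$ and independent coins, to obtain $\hat Z$ and $\hat Z'$. Since $\E Z^2=F_2$, Lemma~\ref{lem:sample} and~\eqref{eq:khin} give
\[
\E[\hat Z\hat Z']=\E(Z+B)^2=(1\pm3\eps)F_2,\qquad
\E[(\hat Z\hat Z')^2]=\E\big((Z+B)^2+V\big)^2=O(F_2^2).
\]
The average of $O(\eps^{-2})$ independent copies of $\hat Z\hat Z'$ is thus a $(1\pm4\eps)$-approximation with probability at least $0.9$.

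\paragraph{Space complexity.}
The seed and trackers of one copy use $O(\log^2 n)$ bits, and a stored piece uses $O(\log n)$ bits. Each sample holds at most $\sum_{k\le R}\min(1,K/k)=O(\log^2R)$ pieces per scale in expectation.

Condition on all the signs. At any fixed time, the total number of stored pieces is a sum of independent indicators. Its mean is at most some $\mu=O(\eps^{-2}\log n\log^2R)$, and we may take $\mu\ge\log(10m)$. By a Chernoff bound, this total exceeds $6\mu$ with probability at most $2^{-6\mu}$. We abort the run if this ever happens, which by a union bound has probability at most $0.1$.

The run therefore succeeds with probability at least $0.8$ and uses $O(\eps^{-2}\log^2 n\log^2R)$ bits in the worst case. Taking the median of $O(\log\frac1\delta)$ runs and rescaling $\eps$ proves the theorem.
\end{proof}

\end{document}
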